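\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[On an elementary route to sparse recovery]{On an elementary route to sparse recovery via $\ell_p$-constrained basis pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Compressive sensing, $\ell_p$-constrained basis pursuit, Gaussian random matrix, Maurey's empirical method.}

\begin{abstract}
Dirksen, Lecu\'e and Rauhut showed that a Gaussian matrix with on the order of $s^{2-2/q}\log(en/s)$ rows yields $\ell_q/\ell_1$-recovery guarantees for $\ell_p$-constrained basis pursuit, for every $1\leq p\leq\infty$ and $q\geq 2$. We give a short, self-contained proof of this theorem in its full range of parameters. We take a union bound over the averages of $k$ signed basis vectors, and then compute one expectation over Maurey's random average. No empirical process theory, Gaussian comparison inequality, width estimate, net of a sphere or block decomposition is needed. With an additional row selection step, the argument also covers heavier-tailed matrices.
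\end{abstract}

\maketitle

\section{Introduction}

A basic task in compressive sensing is to estimate a nearly sparse vector $\hat{x}\in\C^n$ from data $y\in\C^m$ which are close to $A\hat{x}$, where $A$ is a known $m\times n$ matrix. If the error is known to satisfy $\|y-A\hat{x}\|_p\leq\eps$, a natural estimator is a solution of
\begin{equation}\label{BPDNp}
\min_{z\in\C^n}\|z\|_1\quad\text{subject to}\quad\|y-Az\|_p\leq\eps. \tag{$\operatorname{BPDN}_p$}
\end{equation}
Besides the classical choice $p=2$, one uses $p=1$ in the presence of outliers and $p=\infty$ for quantized data.

For $p>2$, the analysis of this program through restricted isometry properties (RIP) in \cite{JHF11} requires a number of measurements that is superlinear in the sparsity $s$. Dirksen, Lecu\'e and Rauhut \cite{DLR} showed that this loss comes from the analysis and not from the program. By their main result \cite[Theorem~3.3]{DLR}, $m\gtrsim s\log(en/s)$ Gaussian measurements give stable and robust recovery in $\ell_2$ for every $p$, and $m\gtrsim s^{2-2/q}\log(en/s)$ measurements give recovery in $\ell_q$ for $q\geq2$.

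The aim of this note is a simpler proof of that theorem. We use Maurey's empirical method \cite{Pis81}, which writes a vector on the $\ell_1$-sphere as the expectation of a random average of $k$ signed basis vectors. Oliveira \cite{Oli13} and Lecu\'e and Mendelson \cite{LeM14} used this device to transfer lower bounds for $\|Ax\|_2^2$ from the set of all $k$-sparse vectors to general vectors. The bound on the sparse vectors then has to be proved by empirical process methods. Our observation is that this part can be skipped. The random average takes only finitely many values, few enough for a union bound, and a lower bound at these values is all that the transfer requires. Moreover, the transfer works for $\|Ax\|_1$, and so handles all $p$ at once.

The entire proof is in Section~\ref{sec:main}. It uses no result from the literature beyond the inequalities of Markov, Jensen and H\"older, and it does not depend on the other sections.

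{\bf Notation.} We write $\|\cdot\|_p$ for the $\ell_p$-norm, with $1/\infty=0$, and $e_1,\ldots,e_n$ for the standard basis. The vector $x_S$ agrees with $x$ on the index set $S$ and vanishes elsewhere. Throughout, $1\leq s\leq n$ is an integer and $\sigma_s(x)_1=\min_{|S|=s}\|x_{S^c}\|_1$. A standard Gaussian vector or matrix has independent real $N(0,1)$ entries. The symbols $\lesssim$ and $\gtrsim$ hide universal constants.

\section{The known routes to (BPDN$_p$)}
\label{sec:known}

We will derive the recovery guarantee from the inequality
\begin{equation}\label{W}
\|x\|_2\leq\frac{a}{m}\|Ax\|_1+\frac{\|x\|_1}{8s^{1-1/q}}\qquad\text{for all }x\in\R^n, \tag{$\operatorname{W}$}
\end{equation}
where $a$ is a constant. It is well known that estimates of this kind imply recovery. See Kashin and Temlyakov \cite{KaT07} for the noiseless case, and Cahill and Mixon \cite{CaM14} and Zhou and Yu \cite{ZhY17} for the robust width property. Lemma~\ref{lem:recovery} below is a version of their argument. The difficulty lies in proving \eqref{W}, or a null space property in its place, with the right number of rows. Indeed, for $q=2$ and $x\in\ker A$ this is the upper bound of Kashin, Garnaev and Gluskin \cite{Kas77,GaG84} on the Gelfand widths of the $\ell_1$-ball. We know of four approaches.

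The proof in \cite{DLR} verifies the $\ell_q$-robust null space property. It places a section of a suitable cone inside a multiple of the convex hull of the sparse unit vectors, and bounds the Gaussian width of that hull. It then applies the small ball estimate of Koltchinskii and Mendelson \cite{KoM13}, which rests on symmetrization, the contraction principle and the bounded differences inequality. The proof for $q=2$ in \cite{ZhY17} uses the same estimate.

A second approach combines the width bound with Gordon's comparison theorem and Gaussian concentration, see \cite{RuV08} and the recent exposition \cite[Section~15.2.1]{BSS26}. For $\|Ax\|_1$ one can instead use the deviation inequality of Plan and Vershynin \cite[Lemma~2.1]{PlV14}, which is proved by symmetrization, contraction and Gaussian concentration.

A third approach goes through the restricted isometry property with inner norm $\ell_1$, as in Foucart and Lai \cite{FoL10} and Foucart \cite{Fou14}. One proves concentration of $\|Ax\|_1$ for fixed $x$, constructs a net of each sparse sphere, and passes from the nets to the spheres. General vectors are then reached by sorting their entries into blocks. We take the use of $\|Ax\|_1$ from this line of work.

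The fourth approach, which is the closest to ours, is the transfer principle of \cite{Oli13} and \cite[Theorem~B]{LeM14} for $p=2$. Its inputs are a bound on the columns of $A$ and a lower bound on $\|Ax\|_2$ for \emph{all} $k$-sparse $x$. The latter is obtained by a PAC-Bayesian argument in \cite{Oli13}, and by VC theory and chaining in \cite{LeM14}. Our Lemma~\ref{lem:transfer} is a variant of this principle with only finitely many hypotheses.

Finite sets like ours have been used for related purposes. Makovoz \cite{Mak88} gave an elementary proof of the Gelfand width bound by discretizing the $\ell_1$-ball, and Bellec \cite{Bel17} used the finite range of Maurey's average to estimate localized Gaussian widths. We have not found the direct argument below in the literature.

\section{Sparse recovery via BPDN$_p$: an elementary proof}
\label{sec:main}

For an integer $k\geq s$, consider the finite set
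$$G_k=\Big\{\frac{v_1+\cdots+v_k}{k}\ :\ v_1,\ldots,v_k\in\{\pm e_1,\ldots,\pm e_n\}\Big\}.$$
It contains $e_1,\ldots,e_n$. Counting multisets of size $k$ gives
\begin{equation}\label{eqn:count}
n\leq|G_k|\leq\binom{2n+k-1}{k}\leq\Big(\frac{e(2n+k)}{k}\Big)^k\leq\Big(\frac{3en}{s}\Big)^k.
\end{equation}
The first lemma passes from $G_k$ to the whole space.

\begin{lemma}\label{lem:transfer}
Let $A\in\R^{m\times n}$ and $a,b>0$. Suppose that
\begin{equation}\label{eqn:finite}
\|z\|_2\leq\frac{a}{m}\|Az\|_1\ \text{ for all }z\in G_k,\qquad\|Ae_j\|_2\leq b\sqrt{m}\ \text{ for all }j.
\end{equation}
Then
$$\|x\|_2\leq\frac{a}{m}\|Ax\|_1+\frac{ab}{\sqrt{k}}\|x\|_1\qquad\text{for all }x\in\R^n.$$
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\|x\|_1=1$. Let $Y$ equal $\operatorname{sign}(x_j)e_j$ with probability $|x_j|$, and let $Z$ be the average of $k$ independent copies of $Y$. Then $Z\in G_k$ and $\E Z=\E Y=x$. By independence,
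$$\E\|A(Z-x)\|_2^2=\frac1k\big(\E\|AY\|_2^2-\|Ax\|_2^2\big)\leq\frac{b^2m}{k},$$
so $\E\|A(Z-x)\|_1\leq bm/\sqrt{k}$ by the Cauchy--Schwarz inequality. It remains to note that
\begin{equation}\label{eqn:jensen}
\|x\|_2\leq\E\|Z\|_2\leq\frac{a}{m}\E\|AZ\|_1\leq\frac{a}{m}\|Ax\|_1+\frac{a}{m}\E\|A(Z-x)\|_1.
\end{equation}
\end{proof}

The second lemma is the standard passage from \eqref{W} to an error bound.

\begin{lemma}\label{lem:recovery}
Let $1\leq p\leq\infty$ and $q\geq2$, and suppose that $A\in\R^{m\times n}$ satisfies \eqref{W}. If $\hat{x},x^{\#}\in\C^n$ satisfy $\|x^{\#}\|_1\leq\|\hat{x}\|_1$ and $\|A(x^{\#}-\hat{x})\|_p\leq2\eps$, then for all $1\leq r\leq q$,
$$\|\hat{x}-x^{\#}\|_r\leq4s^{1/r-1}\sigma_s(\hat{x})_1+16a\,s^{1/r-1/q}\frac{\eps}{m^{1/p}}.$$
\end{lemma}

\begin{proof}
Put $h=x^{\#}-\hat{x}$, $t=s^{1-1/q}\geq\sqrt{s}$ and $\delta=\eps m^{-1/p}$. By H\"older's inequality, $\|Ah\|_1\leq2m\delta$. Since $A$ is real, adding the inequalities \eqref{W} for $\operatorname{Re}h$ and $\operatorname{Im}h$ gives
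\begin{equation}\label{eqn:h2}
t\|h\|_2\leq4at\delta+\tfrac14\|h\|_1.
\end{equation}
Choose $S$ with $|S|=s$ and $\|\hat{x}_{S^c}\|_1=\sigma:=\sigma_s(\hat{x})_1$. Then
$$\|\hat{x}_S\|_1+\sigma\geq\|\hat{x}+h\|_1\geq\|\hat{x}_S\|_1-\|h_S\|_1+\|h_{S^c}\|_1-\sigma,$$
and therefore
$$\|h\|_1\leq2\sigma+2\|h_S\|_1\leq2\sigma+2t\|h\|_2\leq2\sigma+8at\delta+\tfrac12\|h\|_1.$$
Thus $\|h\|_1\leq D:=4\sigma+16at\delta$, and \eqref{eqn:h2} gives $\|h\|_q\leq\|h\|_2\leq D/t$. Define $\gamma\in[0,1]$ by $1-1/r=\gamma(1-1/q)$. By H\"older's inequality,
\[
\|h\|_r\leq\|h\|_1^{1-\gamma}\|h\|_q^{\gamma}\leq Dt^{-\gamma}=Ds^{1/r-1}.\qedhere
\]
\end{proof}

We can now prove \cite[Theorem~3.3]{DLR}.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Let $q\geq2$ and $0<\eta<1$, and let $A$ be a standard Gaussian $m\times n$ matrix with
\begin{equation}\label{eqn:m}
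m\geq C\big(s^{2-2/q}\log(en/s)+\log(\eta^{-1})\big).
\end{equation}
Then there is an event of probability greater than $1-\eta$ on which, for all $1\leq p\leq\infty$, all $\hat{x}\in\C^n$, $y\in\C^m$ and $\eps\geq\|y-A\hat{x}\|_p$, and all $1\leq r\leq q$, every solution $x^{\#}$ of \eqref{BPDNp} obeys
\begin{equation}\label{eqn:error}
\|\hat{x}-x^{\#}\|_r\leq4s^{1/r-1}\sigma_s(\hat{x})_1+96\,s^{1/r-1/q}\frac{\eps}{m^{1/p}}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{DLR} the exponent $p$ is fixed in advance, and $p=\infty$ is treated separately. Here one event serves all $p$, and $q$ affects this event only through the choice of $k$. We have not tried to optimize the constants.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil96^2s^{2-2/q}\rceil$, so that $k\geq s$. For fixed nonzero $z\in\R^n$, the vector $g=Az/\|z\|_2$ is standard Gaussian in $\R^m$. The density of $g_1$ is at most $1/2$, so $\E e^{-6|g_1|}\leq1/6$. Moreover, $\E e^{3g_1^2/8}=2$. By Markov's inequality,
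\begin{align*}
\bP\big(\|g\|_1<m/6\big)&\leq e^{m}\,\E e^{-6\|g\|_1}\leq(e/6)^m<2^{-m},\\
\bP\big(\|g\|_2>2\sqrt{m}\big)&\leq e^{-3m/2}\,\E e^{3\|g\|_2^2/8}=(2e^{-3/2})^m<2^{-m}.
\end{align*}
By a union bound and \eqref{eqn:count}, condition \eqref{eqn:finite} with $a=6$ and $b=2$ fails with probability less than $2(3en/s)^k2^{-m}$. This is at most $\eta$ if $C$ in \eqref{eqn:m} is large enough.

When \eqref{eqn:finite} holds, Lemma~\ref{lem:transfer} gives \eqref{W} with $a=6$, because $12/\sqrt{k}\leq1/(8s^{1-1/q})$. Since $\hat{x}$ is feasible for \eqref{BPDNp}, we have $\|x^{\#}\|_1\leq\|\hat{x}\|_1$ and $\|A(x^{\#}-\hat{x})\|_p\leq2\eps$. Lemma~\ref{lem:recovery} now gives \eqref{eqn:error}.
\end{proof}

\section{Application to quantized measurements}

Lemma~\ref{lem:recovery} does not require $x^{\#}$ to solve \eqref{BPDNp}, so it also gives \cite[Corollary~4.1]{DLR} directly. For $\theta>0$, let $Q_\theta$ replace each coordinate $w$ of a real vector by $\theta\lfloor w/\theta\rfloor+\theta/2$.

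\begin{corollary}
Let $A$ be as in Theorem~\ref{thm:main}, with $q=2$. With probability greater than $1-\eta$, for all $\hat{x}\in\R^n$, every minimizer $x^{\#}$ of $\|z\|_1$ over $\{z\in\R^n:Q_\theta(Az)=Q_\theta(A\hat{x})\}$ obeys
$$\|\hat{x}-x^{\#}\|_2\leq4s^{-1/2}\sigma_s(\hat{x})_1+48\,\theta.$$
\end{corollary}

\begin{proof}
We showed that \eqref{W} holds with $a=6$ with the stated probability. As $\|x^{\#}\|_1\leq\|\hat{x}\|_1$ and $\|A(x^{\#}-\hat{x})\|_\infty\leq\theta$, Lemma~\ref{lem:recovery} applies with $p=\infty$ and $\eps=\theta/2$.
\end{proof}

\section{Extension to heavier-tailed distributions}
\label{sec:general}

One merit of the small ball method in \cite{DLR} is that it tolerates heavy tails. The elementary argument does too, after two changes: we discard the rows that would make the columns too large, and we estimate the large entries of a column in $\ell_1$ instead of $\ell_2$. The rows are chosen by a standard potential function argument, based on the functional $\E(1+\zeta/M)^\ell$ from Lata{\l}a's moment estimates \cite{Lat97}.

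\begin{theorem}\label{thm:general}
Let the rows $X_1,\ldots,X_m$ of $A$ be independent copies of a random vector $X=(\xi_1,\ldots,\xi_n)$ in $\R^n$. Suppose that for some $u,\beta,\lambda>0$ and $\alpha\geq1/2$,
\begin{align}
\bP\big(|\langle X,z\rangle|\geq u\|z\|_2\big)&\geq\beta&&\text{for all }z\in\R^n,\label{eqn:SB}\\
(\E|\xi_j|^\nu)^{1/\nu}&\leq\lambda\nu^\alpha&&\text{for all }j\text{ and }2\leq\nu\leq\max\{2,\log n\}.\label{eqn:moments}
\end{align}
Let $q\geq2$, $0<\eta<1$ and
\begin{equation}\label{eqn:mgen}
m\geq C\big(s^{2-2/q}\log(en/s)+(\log n)^{2\alpha-1}+\log(\eta^{-1})\big),
\end{equation}
where $C$ is large enough in terms of $\alpha$, $\beta$ and $\lambda/u$. Then the conclusion of Theorem~\ref{thm:main} holds with $128/(u\beta)$ in place of $96$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:recovery}, it suffices to prove \eqref{W} with $a=8/(u\beta)$. By scaling we may take $\lambda=1$. Since $\log n\leq s\log(en/s)$, we may also assume $\alpha\geq1$. Put $t=s^{1-1/q}$ and
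$$M=\frac{4^{\alpha+1}m}{\beta},\qquad L=\frac{e^4\,4^{\alpha+1}}{\beta},\qquad k=\max\big\{s,\lceil(24aLt)^2\rceil\big\}.$$
Then $k/t^2$ is bounded in terms of $\alpha$, $\beta$ and $u$. Let $\ell=\max\{1,\lfloor\log n\rfloor-1\}$, so that $n\leq e^{3\ell}$ and \eqref{eqn:moments} holds up to $\nu=\ell+1$. If $s\leq\sqrt{n}$, then $\ell\leq2\log(en/s)$ and $2t\ell^\alpha\leq t^2\ell+\ell^{2\alpha-1}$. If $s>\sqrt{n}$, then $t\ell^\alpha\leq C_\alpha tn^{1/4}\leq C_\alpha t^2$. In both cases \eqref{eqn:mgen} gives $m\geq\ell^\alpha\sqrt{k}$.

Let $\psi(w)=\min\{w^2,\sqrt{k}|w|\}$. For integers $1\leq\nu\leq\ell$ we have
$$\psi(w)^\nu\leq k^{(\nu-1)/2}|w|^{\nu+1},\qquad(\nu+1)^{\nu+1}\leq4^\nu\nu!,\qquad\nu!\leq\ell^{\nu-1}.$$
The binomial theorem, with $\binom{\ell}{\nu}\leq\ell^\nu/\nu!$, therefore gives
\begin{equation}\label{eqn:onestep}
\E\Big(1+\frac{\psi(\xi_j)}{M}\Big)^\ell\leq1+\frac{4^\alpha\ell}{M}\sum_{\nu=1}^{\ell}\Big(\frac{4^\alpha\ell^\alpha\sqrt{k}}{M}\Big)^{\nu-1}\leq1+\frac{\beta\ell}{2m}.
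\end{equation}

We now select rows. For $I\subset\{1,\ldots,m\}$, define
$$\Phi(I)=\sum_{j=1}^n\prod_{i\in I}\Big(1+\frac{\psi(A_{ij})}{M}\Big)^\ell.$$
Start with $I=\emptyset$. For $i=1,\ldots,m$ in turn, add $i$ to $I$ if this multiplies $\Phi$ by at most $1+\ell/m$. Conditionally on the earlier rows, the relative increase that row $i$ would cause is nonnegative, and by \eqref{eqn:onestep} its mean is at most $\beta\ell/(2m)$. So row $i$ is rejected with conditional probability at most $\beta/2$. Let $B$ be $A$ with the rejected rows replaced by zero. The final set $I$ satisfies $\Phi(I)\leq ne^\ell\leq e^{4\ell}$, and hence
\begin{equation}\label{eqn:columns}
\sum_{i=1}^m\psi(B_{ij})\leq M\,\Phi(I)^{1/\ell}\leq Lm\qquad\text{for all }j.
\end{equation}

Fix $z\in G_k$ and let $N$ count the $i\in I$ with $|\langle X_i,z\rangle|\geq u\|z\|_2$. By \eqref{eqn:SB}, each $i$ is counted with conditional probability at least $\beta/2$, given the earlier rows. Thus $\E2^{-N}\leq(1-\beta/4)^m$, and Markov's inequality gives $\bP(N<\beta m/8)\leq e^{-\beta m/8}$. By \eqref{eqn:count} and \eqref{eqn:mgen}, with probability greater than $1-\eta$,
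$$\|z\|_2\leq\frac{a}{m}\|Bz\|_1\qquad\text{for all }z\in G_k.$$

Fix a matrix $A$ for which this holds. Write $B=B'+B''$, where $B'$ keeps the entries of modulus at most $\sqrt{k}$. By \eqref{eqn:columns}, $\|B'e_j\|_2\leq\sqrt{Lm}$ and $\|B''e_j\|_1\leq Lm/\sqrt{k}$. Let $x$ and $Z$ be as in the proof of Lemma~\ref{lem:transfer}. Using the variance computation there for $B'$, and $\|Z-x\|_1\leq2$ for $B''$, we get
$$\E\|B(Z-x)\|_1\leq\frac{(\sqrt{L}+2L)m}{\sqrt{k}}\leq\frac{3Lm}{\sqrt{k}}\leq\frac{m}{8at}.$$
Since $\|Bx\|_1\leq\|Ax\|_1$, inequality \eqref{eqn:jensen} for $B$ gives \eqref{W}.
\end{proof}

Conditions \eqref{eqn:SB} and \eqref{eqn:moments} are those of \cite[Corollary~5.3]{DLR}. We obtain the same power of $\log n$ and the same dependence on $\eta$. As in \cite[Theorem~A]{LeM14}, the coordinates of $X$ may be dependent, and \eqref{eqn:SB} is used only for sparse vectors.

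\begin{example}
Suppose that $\E\langle X,z\rangle^2\geq1$ and $(\E|\langle X,z\rangle|^\nu)^{1/\nu}\leq\lambda\nu$ whenever $\|z\|_2=1$ and $\nu\geq2$. Then \eqref{eqn:moments} holds with $\alpha=1$. The Paley--Zygmund inequality $\bP(\zeta\geq\E\zeta/4)\geq\frac{9}{16}(\E\zeta)^2/\E\zeta^2$, applied to $\zeta=\langle X,z\rangle^2$, gives \eqref{eqn:SB} with $u=1/2$ and $\beta=\frac{9}{16}(4\lambda)^{-4}$. So \eqref{eqn:m} suffices, with constants depending on $\lambda$. This covers real sub-isotropic subgaussian rows, as in \cite[Corollary~5.2]{DLR}. It also covers isotropic log-concave rows, for which the moment bound holds with a universal $\lambda$ by Borell's lemma (see \cite[Proposition~2.14]{Led01}). The unconditionality assumed in \cite[Corollary~5.6]{DLR} is not needed.
\end{example}

\section{How much of the RIP is left?}

The authors of \cite{DLR} attribute the gap between restricted isometry and sparse recovery to the upper half of the RIP. Condition \eqref{eqn:finite} shows how little of either half is needed for \eqref{BPDNp}. The upper bound is used on the $n$ basis vectors, as in \cite{Oli13,LeM14}, and the lower bound on at most $(3en/s)^k$ explicit vectors. Each of these conditions concerns one fixed vector, which is why no supremum of a random process has to be estimated.

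The small ball method keeps some advantages outside the Gaussian case. We have not reproved the abstract criterion \cite[Theorem~5.1]{DLR}, whose hypothesis is a bound on an empirical width. Theorem~\ref{thm:general} also does not reproduce the explicit dependence on $\alpha$, $\beta$ and $\lambda/u$ in \cite[Corollary~5.3]{DLR}. Finally, Abdalla and K\"ummerle \cite{AbK21} showed that $\log(en/s)$ moments suffice in place of $\log n$. We do not know whether a union bound over $G_k$ can reach these refinements.

\end{document}
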